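\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ejem}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lot}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Finite spaces and algebraic stacks}
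\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A20, 14F08, 06A11}
\keywords{Finite space, quasi-coherent module, algebraic space, algebraic stack}

\begin{abstract}
F.~Sancho de Salas proved that quasi-compact and quasi-separated schemes form a
localization of a category of ringed finite spaces. We extend this equivalence to
algebraic spaces and algebraic stacks. Finite models with \'etale restrictions give
exactly the quasi-compact and quasi-separated algebraic spaces. The localization of
the category of all finite models embeds fully faithfully in the $2$-category of
algebraic stacks. A quasi-compact and quasi-separated stack with affine stabilizers,
noetherian or defined over a field, lies in the essential image if and only if it has
finite cohomological dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A ringed finite space is a finite poset $X$ with a ring $\OO_x$ at each point and
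compatible restriction morphisms $\OO_x\to\OO_y$ for $x\le y$. The main theorem of
\cite{Sa} says that gluing the affine schemes $S_x=\Spec\OO_x$ gives an equivalence
\[ \C_{Schematic}^{open}[\W^{-1}]\overset\sim\longrightarrow
   \{\text{quasi-compact and quasi-separated schemes}\},\]
where the source is the category of schematic spaces with open restrictions, localized
by weak equivalences. The finite space and the scheme have the same quasi-coherent
modules and the same cohomology. Later work removes the openness condition and describes
the localized category of schematic spaces as a category of ringed spaces
\cite{SS,ST}. The gluing is still along monomorphisms and, as noted in \cite[\S2]{SG},
schematic spaces do not model algebraic spaces.

This paper studies how far the equivalence extends when the $S_x$ are glued as a stack.
We write $\Spec X$ for their colimit in stacks for the \'etale topology. We call $X$
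\emph{algebraic}, or a \emph{finite model} of $\Spec X$, if $\Spec X$ is a quasi-compact
and quasi-separated algebraic stack, the $S_x$ are flat over it, and they compute its
cohomology after every base change. For each ring $R$, the morphisms $(*,R)\to X$ form
a poset $X(R)$. A \emph{weak equivalence} is a morphism $X\to Y$ such that
$X(R)\to Y(R)$ induces an equivalence of fundamental groupoids for every strictly
henselian local ring $R$.

\medskip
{\bf Theorem 1.} {\sl A ringed finite space $X$ with \'etale restrictions is algebraic
if and only if, for every algebraically closed field $\Omega$, the connected components
of $X(\Omega)$ are finite, simply connected and $\Omega$-acyclic. The localization of
the category of these spaces by weak equivalences is equivalent, via $\Spec$, to the
category of quasi-compact and quasi-separated algebraic spaces.}

\medskip
{\bf Theorem 2.} {\sl The functor $\Spec$ embeds the localization of the category of all
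algebraic finite spaces fully faithfully in the $2$-category of quasi-compact and
quasi-separated algebraic stacks. Every stack in the essential image has finite
cohomological dimension. Conversely, a stack of finite cohomological dimension with
affine stabilizers is in the essential image, provided that it has finitely many residue
characteristics or finitely presented inertia.}
\medskip

In Theorem 2 the localization is that of Dwyer and Kan, so it recovers $2$-morphisms as
well. The proviso holds for noetherian stacks and for stacks over a field. Over a field
of positive characteristic we obtain exactly the stacks of finite cohomological
dimension, with no assumption on stabilizers. Over a field of characteristic zero we
obtain every quasi-compact and quasi-separated stack with affine stabilizers. Remark
\ref{open} lists the cases that we leave undecided.

It is classical that a stack and its quasi-coherent modules can be recovered from three
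terms of the nerve of a presentation, and that stacks form a localization of groupoids
\cite{Pr}. A truncated nerve, however, has the wrong cohomology. For algebraic spaces
this is repaired by Nisnevich coverings, and our Theorem \ref{spaces} is a reformulation
of the d\'evissage of Raynaud and Gruson \cite{RG}, also known as scallop decomposition
\cite{Lu}. For stacks a different idea is needed: by Theorem 1, even $B(\ZZ/2)$ over
$\QQ$ has no model with \'etale restrictions.

The existence statement of Theorem 2 is the main point of the paper. It starts from an
explicit four-point diagram of affine schemes, built with Hahn series, that computes the
cohomology of $B\GG_m$ over $\ZZ$. Flag bundles then give models of quotient stacks. To
reach general stacks we use the stratifications of Drinfeld--Gaitsgory and Hall--Rydh
\cite{DG,HR1}, the local structure theorems of Alper, Halpern-Leistner, Hall and Rydh
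\cite{AHHR}, Jouanolou's device \cite{Jo}, and a finite form of Grothendieck's
infinitesimal description of de Rham cohomology \cite{Gr}.

Section \ref{diagrams} introduces finite diagrams and two operations on them, joins and
refinements. Section \ref{algebraic} treats algebraic finite spaces and the \'etale case.
Section \ref{existence} constructs finite models of stacks. The localization theorem is
proved in Section \ref{localization}.

\section{Preliminaries}

\subsection{Ringed finite spaces}
We follow \cite[\S\S1--2]{Sa} and assume that finite spaces are $T_0$. A sheaf $F$ on a
finite poset $X$ is a covariant functor on $X$, and $\RR\Gamma(X,F)=\holim_xF_x$ is
computed by the standard resolution, which has length $\dim X$. An $\OO$-module $\M$ is
quasi-coherent precisely when the maps $\M_x\otimes_{\OO_x}\OO_y\to\M_y$ are bijective.
A morphism of ringed finite spaces is a monotone map $f$ with compatible morphisms
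$S_x\to S_{f(x)}$.

The elements of $X(R)$ are the pairs $(x,\phi)$ with $\phi\colon\OO_x\to R$. We put
$(x,\phi)\le(y,\psi)$ if $x\le y$ and $\phi$ is the composite of $\OO_x\to\OO_y$ and
$\psi$. Topological terms applied to a poset refer to its geometric realization, and
$\Pi_1$ is the fundamental groupoid. Simply connected includes non-empty and connected.
A poset is $\Omega$-acyclic if its reduced cohomology with coefficients in $\Omega$
vanishes.

\subsection{Generalities on algebraic stacks}
A stack is a stack in groupoids on the \'etale site of affine schemes. Schemes, algebraic
spaces and algebraic stacks are \emph{assumed quasi-compact and quasi-separated} unless
we say otherwise. We work over $\ZZ$. The definitions and the localization theorem apply
without change over any base ring.

An algebraic stack has \emph{finite cohomological dimension} if there is a $d$ such that
$H^i(S,\M)=0$ for all $i>d$ and all quasi-coherent $\M$. A morphism $T\to S$ is
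\emph{concentrated} if $T\times_S\Spec A$ has finite cohomological dimension for every
$\Spec A\to S$. Concentrated morphisms include the representable ones and are stable
under composition and base change. They satisfy the projection formula and
Tor-independent base change \cite[\S2, \S4]{HR2}. If $T$ has finite cohomological
dimension, then every $T\to S$ is concentrated, because $T\times_S\Spec A\to T$ is
representable.

An affine algebraic group over a field is \emph{nice} if its identity component is of
multiplicative type and its number of geometric components is invertible in the field.
Subgroups of nice groups are nice, and a nice unipotent group is trivial. An algebraic
stack is \emph{fundamental} if it has an affine morphism to some $B\GL_n$.

\begin{thm}[{\cite[Theorems C and 1.2, Proposition 2.6, Lemma 2.3]{HR1}}]\label{HR}
Let $S$ be an algebraic stack.
\begin{enumerate}
\item If $S$ has finite cohomological dimension, its stabilizers at points of positive
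characteristic are nice.
\item If $S$ has affine stabilizers, it is covered by finitely many finitely presented
locally closed substacks, each with a quasi-affine morphism to some $B\GL_n$.
\item If $S$ has affine stabilizers and finitely presented inertia, the points with nice
stabilizer form a constructible set.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems 1.4, 1.6 and 5.1]{AHHR}}]\label{local}
Let $S$ be an algebraic stack with affine stabilizers.
\begin{enumerate}
\item If a point $s$ has nice stabilizer, there is an \'etale morphism $W\to S$ that is
an isomorphism over the residual gerbe of $s$, where $W$ is fundamental and has nice
stabilizers.
\item Suppose that $S$ is defined over $\QQ$. Let $Z\subseteq S$ be a closed substack and
$W_0\to Z$ a smooth morphism with $W_0$ fundamental. There is a smooth morphism $W\to S$
with $W$ fundamental and $W\times_SZ\simeq W_0$ over $Z$.
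\end{enumerate}
\end{thm}

In (1), \cite[Theorem 1.6]{AHHR} is applied to the residual gerbe, which has to be a
quotient of an affine scheme by a nice group. This is so: being smooth over its residue
field, the gerbe becomes $BG$ over a finite separable extension, and it is then affine
over the classifying stack of the Weil restriction of $G$. In (2) we use that
fundamental stacks over $\QQ$ are linearly fundamental.

\section{Finite diagrams}\label{diagrams}

\subsection{Acyclic and effective diagrams}

A \emph{finite system} consists of a finite poset $P$ and a pseudofunctor $p\mapsto S_p$
to algebraic stacks, with transition morphisms $S_q\to S_p$ for $p\le q$. A morphism of
systems is a monotone map $u$ with compatible morphisms $S_p\to S'_{u(p)}$. Ringed finite
spaces are the finite systems of affine schemes.

A \emph{diagram over} an algebraic stack $S$ is a finite system $D=(S_p)$ of stacks over
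$S$ whose \emph{charts} $\pi_p\colon S_p\to S$ are flat and concentrated. For a morphism
$\Spec A\to S$ we set
\[ K(D,A)=\fib\Bigl(A\to\holim_{p\in P}\RR\Gamma(S_p\times_S\Spec A,\OO)\Bigr),\]
an object of the derived category of $A$. Since $P$ is finite and the charts are flat,
base change gives, for every $A$-algebra $A'$,
\begin{equation}\label{bc} K(D,A)\lot_AA'\simeq K(D,A').\end{equation}

\begin{defn}
The diagram $D$ is \emph{acyclic over} a subset $C\subseteq|S|$ if $K(D,A)=0$ whenever
$\Spec A\to S$ has image in $C$. It is \emph{acyclic} if this holds for $C=|S|$. It is
\emph{effective} if $S$ is its colimit in the $2$-category of stacks. It is
\emph{admissible} if it is acyclic and effective and its members are algebraic spaces.
\end{defn}

Acyclicity is stable under base change by definition. Effectivity is stable under base
change because colimits of stacks are universal.

\begin{prop}\label{cohomology}
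If $D$ is acyclic and $\M$ is a quasi-coherent module on $S$, then
$\RR\Gamma(S,\M)\simeq\holim_p\RR\Gamma(S_p,\pi_p^*\M)$.
\end{prop}

\begin{proof}
By flat base change and the projection formula, the fiber of the morphism
$\M\to\holim_p\RR\pi_{p*}\pi_p^*\M$ restricts, on a smooth affine chart $\Spec A$, to
$K(D,A)\lot_A\M(\Spec A)=0$. Now take global sections.
\end{proof}

Suppose that the members of $D$ are algebraic spaces. For $\xi\in S(R)$, let $D_\xi$ be
the poset of pairs $(p,\eta)$, with $\eta$ a section of $S_p\times_S\Spec R\to\Spec R$,
ordered as in $X(R)$.

\begin{lem}\label{effective}
Let $\{U_i\to S\}$ be a smooth covering. If $D_\xi$ is simply connected for every $\xi$
that factors through some $U_i$, then $D$ is effective.
\end{lem}

\begin{proof}
Let $D(R)$ be the poset of pairs $(p,\eta)$ with $\eta\in S_p(R)$. The colimit of the
sets $S_p(R)$ in groupoids is $\Pi_1D(R)$, so the colimit of $D$ is the stackification
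of $R\mapsto\Pi_1D(R)$. The homotopy fiber of $\Pi_1D(R)\to S(R)$ over $\xi$ is
$\Pi_1D_\xi$. Hence this morphism is an equivalence over the objects that factor through
some $U_i$. Every object of $S$ does so \'etale locally.
\end{proof}

\begin{lem}\label{vanishing}
Let $K$ be a complex of $A$-modules and let $C_1,\dots,C_m$ be constructible sets covering
$\Spec A$. If $K\lot_AA'=0$ whenever $\Spec A'$ maps into some $C_i$, then $K=0$.
\end{lem}

\begin{proof}
Choose $a_1,\dots,a_n\in A$ such that each $C_i$ is a Boolean combination of the $V(a_j)$.
We use induction on $n$, the case $n=0$ being clear. Put $a=a_n$. By induction
$K[1/a]=0$ and $K\lot_AA/a=0$. The cohomology modules of the complex
$A\xrightarrow{a}A$ are $A/a$-modules, so its tensor product with $K$ vanishes. Thus $a$
acts invertibly on $K$, and $K=K[1/a]=0$.
\end{proof}

\begin{lem}\label{etalechart}
Let $f\colon W\to S$ be \'etale and concentrated. The set $C$ of points of $S$ over which
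the geometric fiber of $f$ is an isomorphism is constructible, and the one-member diagram
$W$ is acyclic over $C$.
\end{lem}

\begin{proof}
The morphism $f$, its diagonal and its second diagonal are \'etale and finitely presented.
The set $C$ is the locus over which all three are surjective, so it is constructible by
Chevalley's theorem. Make a base change to an affine scheme mapping into $C$. A surjective
\'etale monomorphism is an isomorphism. This applies first to the second diagonal, then
to the diagonal, and then to $f$.
\end{proof}

\subsection{Joins}

Let $D$ and $D'$ be diagrams over $S$, indexed by $P$ and $P'$. Let $P_+$ and $P'_+$ be
obtained by adding a minimum $0$, with member $S$. The \emph{join} $D*D'$ is the diagram
$(p,p')\mapsto S_p\times_SS'_{p'}$ indexed by $(P_+\times P'_+)\setminus\{(0,0)\}$. For
diagrams of algebraic spaces, the realization of $(D*D')_\xi$ is the topological join of
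those of $D_\xi$ and $D'_\xi$.

\begin{prop}\label{join}
$K(D*D',A)\simeq K(D,A)\lot_AK(D',A)$.
\end{prop}

\begin{proof}
Let $H$ and $H'$ be the homotopy limits in the definitions of $K(D,A)$ and $K(D',A)$. The
index set of the join is the union of the open sets $P\times P'_+$ and $P_+\times P'$,
whose intersection is $P\times P'$. The homotopy limits over these three sets are $H$,
$H'$ and, by the K\"unneth formula, $H\lot_AH'$. By Mayer--Vietoris, $K(D*D',A)$ is the
total fiber of the square $(A\to H)\lot_A(A\to H')$.
\end{proof}

\begin{cor}\label{patch}
Suppose that each point of $S$ lies in a constructible set over which some diagram of
algebraic spaces is acyclic. Let $U\to S$ be a smooth surjection from an affine scheme.
Then $U*U*U*D_1*\dots*D_m$ is admissible for finitely many suitable diagrams $D_i$ among
the given ones.
\end{cor}

\begin{proof}
The constructible topology of $U$ is compact, so finitely many of the constructible sets
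cover $S$. Let $D_1,\dots,D_m$ be the corresponding diagrams. The join is acyclic by
\eqref{bc}, Proposition \ref{join} and Lemma \ref{vanishing}. If $\xi$ factors through
$U$, the poset of the join at $\xi$ is the join of three non-empty sets with another
space. It is therefore simply connected, and Lemma \ref{effective} applies.
\end{proof}

\begin{ejem}\label{cech}
The join of one-member diagrams $V_1,\dots,V_n$ is the \v Cech diagram
$I\mapsto\prod_{i\in I}V_i$, with products over $S$ and
$\emptyset\ne I\subseteq\{1,\dots,n\}$. For an open covering of a scheme it is admissible.
Indeed, if $\xi\in S(A)$ factors through $V_i$, then $K(V_i,A)=0$ and the poset of the
join at $\xi$ is a cone.
\end{ejem}

\subsection{Refinements}

Let $(S_p)_{p\in P}$ be a finite system. For each $p$ choose an admissible diagram
$(V_m)_{m\in M_p}$ over $S_p$; no compatibility between these choices is required. Let $Q$
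be the set of pairs $(p,m)$ with $p\in P$ and $m=(m_q)\in\prod_{q\le p}M_q$. Put
$(p,m)\le(p',m')$ if $p\le p'$ and $m_q\le m'_q$ for all $q\le p$. Define
\[ S_{(p,m)}=\prod_{q\le p}\bigl(V_{m_q}\times_{S_q}S_p\bigr)\qquad
   (\text{product over }S_p).\]
The projections make this a finite system indexed by $Q$, with a morphism to $(S_p)$. We
call it the \emph{refinement}.

\begin{prop}\label{refinement}
\begin{enumerate}
\item The $S_{(p,m)}$ are algebraic spaces, flat over $S_p$. Suppose that all $V_m$ are
affine. If all $S_p$ are algebraic spaces, the $S_{(p,m)}$ are separated. If all $S_p$ are
separated algebraic spaces, the $S_{(p,m)}$ are affine.
\item Let $P'\subseteq P$ be a subset such that $D=(S_p)_{p\in P'}$ is a diagram over a
stack $S$. Let $\widetilde D$ be the part of the refinement indexed by the preimage $Q'$
of $P'$. Then $D$ and $\widetilde D$ have the same colimit, and
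$K(D,A)\simeq K(\widetilde D,A)$ for every $\Spec A\to S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The projection $S_{(p,m)}\to V_{m_p}$ is a composite of base changes of charts
$V_{m_q}\to S_q$. These charts are representable and flat. In the two special cases they
are separated and affine, respectively.

(2) Let $F$ be either $\Hom(-,\mathcal Z)$, for a stack $\mathcal Z$, or
$\RR\Gamma(-\times_S\Spec A,\OO)$. For an algebraic stack $T$ over $S$ and any morphism
$T\to S_q$, admissibility and Proposition \ref{cohomology} give
\[ F(T)\simeq\holim_{m\in M_q}F(V_m\times_{S_q}T).\]
Apply this to one factor at a time. For $p\in P'$, it follows that the homotopy limit of
$F(S_{(p,m)})$ over the fiber $Q_p=\prod_{q\le p}M_q$ is $F(S_p)$.

Let $Q'_{\ge p}$ be the set of $(p',m')\in Q'$ with $p'\ge p$. The inclusion
$Q_p\subseteq Q'_{\ge p}$ has the right adjoint $(p',m')\mapsto(p,(m'_q)_{q\le p})$, so
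the homotopy limits over these two posets agree. Hence the right Kan extension of
$F(S_{(p,m)})$ along $Q'\to P'$ is $p\mapsto F(S_p)$. Thus the homotopy limits over $Q'$
and $P'$ agree, which gives both assertions.
\end{proof}

\section{Algebraic finite spaces}\label{algebraic}

\subsection{The $\Spec$ functor}

For a ringed finite space $X$, let $\Spec X$ be the colimit of the $S_x$ in stacks. It is
the stackification of $R\mapsto\Pi_1X(R)$. If $R$ is a strictly henselian local ring,
every \'etale covering of $\Spec R$ has a section, so
\begin{equation}\label{points} (\Spec X)(R)\simeq\Pi_1X(R).\end{equation}

\begin{defn}
A \emph{finite model} of an algebraic stack $S$ is an admissible diagram of affine schemes
over $S$. A ringed finite space $X$ is \emph{algebraic} if it is a finite model of an
algebraic stack, which is then $\Spec X$.
\end{defn}

\begin{thm}\label{qc}
Let $X$ be a finite model of $S$. The functor $\M\mapsto\M_X$ given by
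$(\M_X)_x=\Gamma(S_x,\pi_x^*\M)$ is an exact equivalence between the quasi-coherent
modules on $S$ and those on $X$, and $H^i(S,\M)=H^i(X,\M_X)$. In particular, the
cohomological dimension of $S$ is at most $\dim X$.
\end{thm}

\begin{proof}
Quasi-coherent modules satisfy \'etale descent. By effectivity, a quasi-coherent module on
$S$ is thus a family of $\OO_x$-modules with compatible isomorphisms
$\M_x\otimes_{\OO_x}\OO_y\simeq\M_y$, that is, a quasi-coherent module on $X$. Exactness
holds because the charts are flat. The rest is Proposition \ref{cohomology}.
\end{proof}

\subsection{\'Etale restrictions}

\begin{thm}\label{criterion}
Let $X$ be a ringed finite space with \'etale restrictions. The following conditions are
equivalent:
\begin{enumerate}
\item $X$ is algebraic.
\item For every algebraically closed field $\Omega$, each connected component of
$X(\Omega)$ is finite, simply connected and $\Omega$-acyclic.
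\end{enumerate}
In that case $\Spec X$ is an algebraic space and the charts are \'etale.
\end{thm}

\begin{proof}
In this proof quasi-compactness and quasi-separatedness are not implicit. Put $S=\Spec X$
and $U=\coprod_xS_x$. The scheme of edges $E=\coprod_{x\le y}S_y$ has two \'etale maps to
$U$. Let $E_n$ be the $n$-fold fibered product over $U$ of $E\sqcup E^{\rm op}$. It
parametrizes zigzags of $n$ edges, and it is affine and \'etale over $U$ through either
endpoint.

The sheaf $G=U\times_SU$ is the quotient of $\coprod_nE_n$ by the relations of the
fundamental groupoid: composing two edges, cancelling an edge against its reverse, and
deleting a constant edge. These relations are also parametrized by \'etale $U$-schemes.
So $G$ is a colimit of \'etale $U$-schemes, hence an algebraic space \'etale over $U$.
Therefore $S=[U/G]$ is a quasi-compact Deligne--Mumford stack with \'etale charts.

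By \eqref{points}, a point $\xi\in S(\Omega)$ determines a component $N$ of $X(\Omega)$.
Its automorphism group is $\pi_1(N)$, and $X_\xi$ is the universal covering of $N$. If
$X_\xi$ is finite, then $K(X,\Omega)$ is, up to a shift, its reduced cochain complex with
coefficients in $\Omega$.

(1) $\Rightarrow$ (2). The charts are quasi-compact, so $X_\xi$ is finite. It is
$\Omega$-acyclic, so its Euler characteristic is $1$. The degree of the covering
$X_\xi\to N$ divides this number, and hence $X_\xi=N$.

(2) $\Rightarrow$ (1). The stabilizers are trivial, so $S$ is an algebraic space. The map
$G\to U\times U$ is a monomorphism, so $G$ is a separated scheme. The images
$G_n\subseteq G$ of the $E_n$ form an increasing quasi-compact open covering. Let
$B_n\subseteq U$ be the first projection of $G_{n+1}\setminus G_n$, a constructible set.
A geometric point lies in $B_n$ exactly when its component has an element at distance
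$n+1$ from it. The $B_n$ therefore decrease, and their intersection is empty because the
components are finite. By compactness $B_n=\emptyset$ for large $n$. Thus $G$ is
quasi-compact and $S$ is quasi-separated.

It remains to show that $K(X,A)=0$. Each $S_x\times_S\Spec A$ is separated, \'etale and
finitely presented over $A$. Its geometric fibers have a constructible cardinality
function, and it is finite where that function is constant. By Lemma \ref{vanishing} we
may assume that all these schemes are finite \'etale. Working \'etale locally, we may
assume that they form a constant diagram of finite sets. Then $K(X,A)$ is a perfect
complex. Its geometric fibers vanish by (2), so it is zero.
\end{proof}

\begin{thm}\label{spaces}
Every algebraic space has a finite model with \'etale charts, and hence with \'etale
restrictions. Every scheme has a finite model whose charts are open immersions.
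\end{thm}

\begin{proof}
Each point $s$ of an algebraic space $S$ has an affine \'etale neighborhood with a point
of the same residue field \cite[II.6.4]{Kn}. After shrinking, this is the only point over
$s$. Apply Lemma \ref{etalechart} and Corollary \ref{patch}, with $U\to S$ \'etale. We get
finitely many affine \'etale $S$-schemes whose \v Cech diagram is admissible. If $S$ is a
scheme, use an affine open covering instead. In both cases the members of the diagram are
separated schemes. Refine it by the \v Cech diagrams of affine open coverings of its
members, and apply Proposition \ref{refinement}.
\end{proof}

\begin{cor}\label{closure}
Let $S$ be an algebraic stack.
\begin{enumerate}
\item Suppose that every point of $S$ lies in a constructible set $C$ for which there is
a diagram over $S$, acyclic over $C$, whose members have finite models. Then $S$ has a
finite model.
\item If $S$ has a finite model and $T\to S$ is representable, then $T$ has a finite model.
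\end{enumerate}
\end{cor}

\begin{proof}
(1) Refine the given diagrams by finite models of their members. By Proposition
\ref{refinement} and Corollary \ref{patch}, $S$ has an admissible diagram. Refine it twice
by the models of Theorem \ref{spaces}. The first refinement makes its members separated
and the second makes them affine.

(2) The base change of a finite model of $S$ is an acyclic diagram of algebraic spaces
over $T$, so (1) applies.
\end{proof}

\section{Finite models of stacks}\label{existence}

\subsection{Quotient stacks}

Let $V$ be an affine scheme, flat over $S$, and let $\sigma$ be an automorphism of $V$
over $S$. Consider the four-point circle $\{a,b\}<\{c,d\}$. Take $V$ as the member at
every point, $\sigma$ as the transition morphism for $a<d$, and the identity for the other
three. The homotopy limit of cohomology over this \emph{circle diagram} is the fiber of
$\sigma^*-1$.

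\begin{prop}\label{Gm}
There are acyclic circle diagrams over $B\GG_{m,\ZZ}$ and over $B\GG_{a,\QQ}$. In both,
the torsor on $V$ is trivial.
\end{prop}

\begin{proof}
Torsors under these groups are Zariski locally trivial. By \eqref{bc}, it is enough to
check acyclicity at the trivial torsor over $\ZZ$, respectively $\QQ$.

For $\GG_a$, take $V=[\mathbb A^1_\QQ/\GG_a]=\Spec\QQ$ and let $\sigma$ be translation by
$1$. The operator $f(z)\mapsto f(z+1)-f(z)$ on $\QQ[z]$ is surjective with kernel $\QQ$,
as required.

For $\GG_m$ we construct a torsion-free ring $\Lambda$ and a graded automorphism $\sigma$
of $\Lambda[z^{\pm1}]$, where $\deg z=1$, such that
\begin{equation}\label{hahn}
0\to\ZZ\to\Lambda[z^{\pm1}]\xrightarrow{\ \sigma-1\ }\Lambda[z^{\pm1}]\to0
\end{equation}
is exact. We then take $V=[\Spec\Lambda[z^{\pm1}]/\GG_m]=\Spec\Lambda$.

Fix a transcendental real number $\theta>1$ and regard $\Theta=\ZZ[\theta,\theta^{-1}]$
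as an ordered additive group of real numbers. Let $H$ be the ring of Hahn series
$\sum_{a\in\Theta}h_at^a$ with integer coefficients and well-ordered support. Let
$N=\bigoplus_{j\ge0}\ZZ\binom uj$ be the ring of integer-valued polynomials. Put
$\Lambda=H\otimes_\ZZ N$ and
\[ \sigma\Bigl(\sum h_at^a\Bigr)=\sum h_at^{\theta a},\qquad
   \sigma(u)=u+1,\qquad \sigma(z)=tz.\]

On $Hz^n$, the automorphism $\sigma$ moves exponents by $g(a)=\theta a+n$. The real fixed
point of $g$ is $c=n/(1-\theta)$. It lies in $\Theta$ only if $n=0$, because a non-zero
constant Laurent polynomial is not divisible by $1-\theta$. Let $H_{>c}$ and $H_{<c}$ be
the groups of series supported above and below $c$.

Let $h\in H_{>c}z^n$ have least exponent $e$. The least exponent of $\sigma^kh$ is
$c+\theta^k(e-c)$, which tends to infinity. Hence $\sum_{k\ge0}\sigma^kh$ is a Hahn series,
and this sum inverts $1-\sigma$ on $H_{>c}z^n$.

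Let $h\in H_{<c}z^n$ have least exponent $e$. The support of $\sigma^{-k}h$ lies in
$[c-\theta^{-k}(c-e),\,c)$. For each $b<c$, only finitely many of these supports meet
$(-\infty,b]$. Their union is thus well-ordered, and each exponent occurs in finitely many
of them. Hence $\sum_{k\ge1}\sigma^{-k}h$ is a Hahn series, and this sum inverts
$\sigma-1$ on $H_{<c}z^n$.

We conclude that $H[z^{\pm1}]=\ZZ\oplus H'$, where $H'$ is stable under $\sigma$ and
$\sigma-1$ is bijective on $H'$. Since $(\sigma-1)\binom uj=\binom u{j-1}$, the
automorphism $\sigma$ acts trivially on the graded pieces of the degree filtration of $N$.
So $\sigma-1$ is bijective on $H'\otimes N$. On $N$ it is surjective with kernel $\ZZ$.
This proves \eqref{hahn}.
\end{proof}

The ring $N$ plays a similar role in To\"en's affinization of the circle \cite{To}.

\begin{thm}\label{quotient}
Let $S$ be an algebraic stack with a representable morphism to $B\GL_n$. If $S$ is defined
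over $\QQ$, or if $S$ has nice stabilizers, then $S$ has a finite model.
\end{thm}

\begin{proof}
Let $1\to G'\to G\to G''\to1$ be an exact sequence of smooth affine groups over $\ZZ$ or
$\QQ$, where $G''$ is $\GG_m$ or $\GG_{a,\QQ}$. Pulling back the circle diagram of $BG''$
gives an acyclic diagram over $BG$ with members $V\times BG'$. By Corollary \ref{closure},
if $BG'$ has a finite model, so does $BG$. Let $\mathbf B\subseteq\GL_n$ be the group of
upper triangular matrices. By induction, $B\GG_m^n$ and $B\mathbf B_\QQ$ have finite
models.

The flag bundle $F=S\times_{B\GL_n}B\mathbf B$ is an iterated projective bundle over $S$,
so it is an acyclic one-member diagram. It therefore suffices to find a finite model of
$F$. Over $\QQ$, use that $F\to B\mathbf B_\QQ$ is representable.

If $S$ has nice stabilizers, consider the composite $F\to B\mathbf B\to B\GG_m^n$. At a
geometric point of $F$, the kernel of the induced map of stabilizers embeds both in a
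stabilizer of $S$ and in the unipotent radical of $\mathbf B$. It is nice and unipotent,
hence trivial. So $F\to B\GG_m^n$ is representable, and Corollary \ref{closure} applies.
\end{proof}

\subsection{Infinitesimal diagrams}

Let $W\to S$ be a smooth concentrated morphism with unramified diagonal, and fix $r\ge0$.
For a non-empty $I\subseteq\{0,\dots,r\}$, let $W^{(I)}$ be the $r$-th infinitesimal
neighborhood of the unramified morphism $W\to W^I$, the power being taken over $S$.

If $W$ and $S$ are affine, $W^{(I)}$ is defined by the $(r+1)$-th power of the ideal of
the diagonal. This construction commutes with base change in $S$. It also commutes with
\'etale localization in $W$, through any of the projections. It extends by descent to the
general case, since $W$ becomes a Deligne--Mumford stack over any scheme mapping to $S$.
Each projection $W^{(I)}\to W$ is finite and locally free, by smoothness. Thus
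$\Delta_r(W/S)=(W^{(I)})_I$ is a diagram over $S$, compatible with base change.

\begin{prop}\label{poincare}
The diagram $\Delta_r(\mathbb A^r_\QQ/\QQ)$ is acyclic.
\end{prop}

\begin{proof}
Let $E=\QQ^r$. For a non-empty finite set $I$, let $\QQ I$ be the vector space with basis
$I$ and let $L(I)$ be the kernel of the sum map $\QQ I\to\QQ$. The ring of
$(\mathbb A^r)^I$ is $C(I)=\Sym(E\otimes\QQ I)$. The ideal $J$ of the diagonal satisfies,
functorially in $I$,
\[ J^j/J^{j+1}=\Sym(E)\otimes\Sym^j(E\otimes L(I)).\]
Taking $I=\{0,\dots,n\}$, we regard these functors as cosimplicial vector spaces.

The normalized complex of $E\otimes L$ is $E$ in degree $1$. Hence the normalized complex
of $(E\otimes L)^{\otimes j}$ vanishes in degrees greater than $j$. By the
Eilenberg--Zilber theorem its cohomology is $E^{\otimes j}$ in degree $j$, where the
symmetric group acts by signed permutations. We are in characteristic zero, so
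$\Sym^j(E\otimes L)$ is a direct summand with cohomology $\bigwedge^jE$. This is zero for
$j>r$.

The $J$-adic filtration is finite in each polynomial degree, so $J^{r+1}$ has no
cohomology. Also, $C$ is the Amitsur complex of $\QQ\to\Sym E$, a resolution of $\QQ$.
Thus $C/J^{r+1}$ is a resolution of $\QQ$ whose normalized complex vanishes in degrees
greater than $r$. That complex is a direct sum of $\QQ$ and of complexes
$\QQ\xrightarrow{1}\QQ$ in degrees $j-1,j$, with $1\le j\le r$. Under the Dold--Kan
correspondence, the latter is the functor $I\mapsto\bigwedge^j\QQ I$.

Restrict this functor to the poset $\Sigma$ of non-empty subsets of $\{0,\dots,r\}$. It is
the direct sum, over the subsets $I_0$ with $j$ elements, of the extensions by zero of the
constant sheaf on $U_{I_0}=\{I\supseteq I_0\}$. The cohomology of such a summand is
$H^*(\Sigma,\Sigma\setminus U_{I_0};\QQ)$. Here $\Sigma$ is a simplex, and
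$\Sigma\setminus U_{I_0}$ is a cone with apex any $i\notin I_0$. Such an $i$ exists
because $j\le r$. So this cohomology vanishes, and $\holim_\Sigma C/J^{r+1}=\QQ$.
\end{proof}

\begin{prop}\label{stratum}
Let $S$ be an algebraic stack over $\QQ$ with affine stabilizers. Let $Z$ be a finitely
presented locally closed substack with a quasi-affine morphism to $B\GL_n$. There is a
diagram over $S$, acyclic over $|Z|$, whose members have finite models.
\end{prop}

\begin{proof}
We may assume that $Z$ is non-empty and, replacing $S$ by a quasi-compact open substack,
that $Z$ is closed. Write $Z=[Y/\GL_{n,\QQ}]$ with $Y$ quasi-affine, so that $Y$ is an
invariant open subscheme of $\Spec B$, where $B=\OO(Y)$. The radical ideal of the
complement is a subrepresentation of $B$. As $Y$ is quasi-compact, this ideal contains a
finite-dimensional subrepresentation whose zero locus is the complement of $Y$. Let
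$b_0,\dots,b_r$ be a basis of it, and $y_0,\dots,y_r$ the dual basis. Then $\GL_n$ acts on
\[ Y'=\Spec B[y_0,\dots,y_r]\big/\bigl(\textstyle\sum b_iy_i-1\bigr),\]
and $W_0=[Y'/\GL_{n,\QQ}]$ is fundamental. Over $Z$, it parametrizes the splittings of a
surjection from a vector bundle of rank $r+1$ onto $\OO_Z$. Its pullback to any scheme is
thus Zariski locally an affine space of dimension $r$.

By Theorem \ref{local}(2), $W_0\to Z$ extends to a smooth morphism $W\to S$ with $W$
fundamental. The locus in $W$ where the relative inertia is unramified is open and contains
$W_0$. Replace $W$ by a quasi-compact open substack of this locus containing $W_0$. Now
$W\to S$ has unramified diagonal, and $W$ has a finite model by Theorem \ref{quotient}. In
particular $W\to S$ is concentrated. Put $D=\Delta_r(W/S)$. Its members are finite over
$W$, so they have finite models.

Let $\Spec A\to S$ have image in $|Z|$, and let $\mathfrak a\subseteq A$ be the ideal of
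$Z$. By Proposition \ref{poincare} and \eqref{bc}, the complex
$K(D,A)\lot_AA/\mathfrak a=K(D,A/\mathfrak a)$ vanishes. The ideal $\mathfrak a$ is
finitely generated and consists of nilpotent elements, so it is nilpotent. Hence
$K(D,A)=0$.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{main-existence}
Let $S$ be an algebraic stack with affine stabilizers. Assume that $S$ has finitely many
residue characteristics or finitely presented inertia. The following conditions are
equivalent:
\begin{enumerate}
\item $S$ has a finite model.
\item $S$ has finite cohomological dimension.
\item The stabilizers of $S$ at points of positive characteristic are nice.
\end{enumerate}
Moreover, every algebraic stack with nice stabilizers has a finite model.
\end{thm}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) follow from Theorems \ref{qc} and
\ref{HR}(1).

Assume (3). There is a constructible set $C_0$ of points of characteristic zero containing
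every point whose stabilizer is not nice. If there are finitely many residue
characteristics, take all points of characteristic zero. If the inertia is finitely
presented, take the points whose stabilizer is not nice and use Theorem \ref{HR}(3). For
the last assertion of the theorem, take $C_0=\emptyset$. We check the hypothesis of
Corollary \ref{closure}(1) at a point $s$.

Suppose that $s\notin C_0$, and choose $W\to S$ as in Theorem \ref{local}(1). By Theorem
\ref{quotient}, $W$ has a finite model. By Lemma \ref{etalechart}, the diagram $W$ is
acyclic over a constructible set containing $s$.

Suppose that $s\in C_0$, and let $Z$ be a substack given by Theorem \ref{HR}(2) that
contains $s$. Apply Proposition \ref{stratum} to $Z_\QQ\subseteq S_\QQ$. Since
$S_\QQ\to S$ is a flat affine monomorphism, the resulting diagram is also a diagram over
$S$, acyclic over $|Z_\QQ|$. This set contains the constructible set $|Z|\cap C_0$, which
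contains $s$.
\end{proof}

\begin{rem}
Joins and refinements preserve flatness of transition morphisms, and only the infinitesimal
diagrams have transitions that are not flat. So stacks with nice stabilizers, and the
stacks of Theorem \ref{quotient}, have models with flat restrictions. These models are
finite spaces in the sense of \cite{Sa}.

Over $\QQ$, the sequence \eqref{hahn} has a simpler substitute: take $\Lambda=\QQ[u]$,
$\sigma(u)=u+1$ and $\sigma(z)=2z$. All charts in the construction are then finitely
presented. In particular, a stack of finite type with affine stabilizers over a field $k$
of characteristic zero has a model whose rings are finitely generated $k$-algebras.
\end{rem}

\section{From finite spaces to stacks}\label{localization}

\subsection{Weak equivalences}

\begin{defn}
A morphism $X\to Y$ of algebraic finite spaces is a \emph{weak equivalence} if
$\Pi_1X(R)\to\Pi_1Y(R)$ is an equivalence for every strictly henselian local ring $R$.
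\end{defn}

\begin{prop}\label{weak}
A morphism $f$ of algebraic finite spaces is a weak equivalence if and only if $\Spec f$
is an isomorphism.
\end{prop}

\begin{proof}
By \eqref{points}, we must show that a morphism $g\colon S\to T$ of algebraic stacks is an
isomorphism if it is an equivalence on $R$-points for all strictly henselian local $R$.
This property passes to base changes and to diagonals.

Suppose first that $g$ is a monomorphism. We may assume that $T$ is affine. Over each
strict henselization of $T$, the morphism $g$ has a section and so is an isomorphism. Thus
$g$ is a faithfully flat quasi-compact monomorphism, and it is an isomorphism by descent.
In general, apply this case to the second diagonal of $g$, then to its diagonal, and then
to $g$.
\end{proof}

\begin{ejem}\label{schematic}
Let $X$ be a schematic space with open restrictions and let $S$ be the scheme glued from
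it in \cite[\S6]{Sa}. The $S_x$ are open in $S$, and $S_x\cap S_y=\bigcup_{z\ge x,y}S_z$.
For a local ring $R$, each fiber of $X(R)\to S(R)$ is therefore a finite poset with a
maximum. By Theorem \ref{criterion}, $X$ is algebraic, and the proof of Proposition
\ref{weak} gives $\Spec X=S$. The weak equivalences of \cite{Sa} induce isomorphisms of
schemes, so they are weak equivalences in our sense.
\end{ejem}

\subsection{Localization by weak equivalences}

Let $\C_{Alg}$ be the category of algebraic finite spaces, with all morphisms of ringed
spaces. Let $\C_{Alg}^{et}$ be the full subcategory of spaces with \'etale restrictions.
We write $\C[\W^{-1}]$ for the Dwyer--Kan localization of $\C$ by weak equivalences. Its
homotopy category is the ordinary localization.

Let $\C\to\Sc$ be a functor to a $(2,1)$-category that inverts weak equivalences. Let
$\C_n$ be the category of chains $X^0\to\dots\to X^n$ in $\C$ and levelwise weak
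equivalences. Let $\Sc_n$ be the $2$-groupoid of chains of length $n$ in $\Sc$. The
universality of the Rezk nerve \cite[Theorem 3.8]{MG} gives the following criterion:
\emph{if $|\C_n|\to|\Sc_n|$ is a weak homotopy equivalence for every $n\ge0$, then
$\C[\W^{-1}]\to\Sc$ is an equivalence.}

\begin{lem}\label{families}
Let $L$ be a finite poset and $l\mapsto D^l$ a functor from $L$ to finite systems of
algebraic spaces. There are a functor $l\mapsto X^l$ to ringed finite spaces and natural
morphisms $X^l\to D^l$, \'etale on members, with the following property. If $D^l$ is an
admissible diagram over a stack $S$, then $X^l$ is a finite model of $S$.
\end{lem}

\begin{proof}
Let $P_l$ be the index poset of $D^l$, with maps $u_{ll'}\colon P_l\to P_{l'}$ for
$l\le l'$. Order the set $P$ of pairs $(l,p)$, $p\in P_l$, by declaring $(l',p')\le(l,p)$
if $l\le l'$ and $p'\le u_{ll'}(p)$. The members of all the $D^l$ form one finite system
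indexed by $P$. Refine it by the \'etale models of Theorem \ref{spaces}, and let
$\widetilde D^l$ be the part that lies over $P_l$.

An index of $\widetilde D^l$ is a pair $(p,(m_a)_{a\le(l,p)})$. For $l\le l'$, send it to
the index $(p',(m_a)_{a\le(l',p')})$ of $\widetilde D^{l'}$, where $p'=u_{ll'}(p)$.
Together with the projections of members, this makes $l\mapsto\widetilde D^l$ a functor,
with natural morphisms $\widetilde D^l\to D^l$. By Proposition \ref{refinement}(2), the
construction preserves admissibility. By Proposition \ref{refinement}(1), applying it
twice makes all members affine.
\end{proof}

\begin{thm}\label{main}
\begin{enumerate}
\item The functor $\Spec$ induces an equivalence from $\C_{Alg}^{et}[\W^{-1}]$ to the
category of algebraic spaces.
\item Let $\Sc$ be any full sub-$2$-category of algebraic stacks whose objects have finite
models. Let $\C\subseteq\C_{Alg}$ be the full subcategory of their finite models. Then
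$\Spec\colon\C[\W^{-1}]\to\Sc$ is an equivalence. In particular, $\C_{Alg}[\W^{-1}]$
embeds fully faithfully in algebraic stacks.
\end{enumerate}
\end{thm}

\begin{proof}
We prove both parts together. In case (1), $\Sc$ is the category of algebraic spaces and
all diagrams are required to have \'etale charts. By Theorems \ref{criterion} and
\ref{spaces}, every object of $\Sc$ then has a model, and these models form
$\C=\C_{Alg}^{et}$. The constructions below preserve \'etale charts.

Fix a chain $S^0\to\dots\to S^n$ in $\Sc$. Since $\Sc_n$ is a $2$-groupoid, the homotopy
fiber of $|\C_n|\to|\Sc_n|$ over this chain is the realization of the categorical fiber
$\mathcal F$. An object of $\mathcal F$ is a chain $X^0\to\dots\to X^n$ lying over the
given one, with $X^i$ a finite model of $S^i$. A morphism is a morphism of chains over
$(S^i)$; it is levelwise a weak equivalence by Proposition \ref{weak}. Note that
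$\mathcal F$ is an ordinary category, because algebraic spaces over a fixed stack form
one. We must show that $|\mathcal F|$ is weakly contractible.

Given acyclic and effective diagrams $D$ and $D'$ over a stack $S$, indexed by $P$ and
$P'$, let $D\times_SD'$ be the diagram of fibered products indexed by $P\times P'$. It is
again acyclic and effective, as one sees by taking limits and colimits one variable at a
time.

The category $\mathcal F$ is non-empty. Indeed, choose a model $Y^j$ of each $S^j$ and put
\[ D^i=\prod_{j\ge i}\bigl(Y^j\times_{S^j}S^i\bigr)\qquad(\text{product over }S^i).\]
The members of $D^i$ are representable over members of $Y^i$, so $D^i$ is admissible. The
projections give a chain $D^0\to\dots\to D^n$ over $(S^i)$. Lemma \ref{families} turns it
into an object $Z=(Z^i)$ of $\mathcal F$.

Let $T$ be a finite poset and $\Phi\colon T\to\mathcal F$ a functor. Apply Lemma
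\ref{families} to $L=T\times\{0<\dots<n\}$ and the admissible diagrams
$\Phi(t)^i\times_{S^i}Z^i$. We obtain a functor $\Phi'\colon T\to\mathcal F$. The two
projections give natural transformations from $\Phi'$ to $\Phi$ and to the constant
functor $Z$. Hence $|\Phi|$ is homotopic to the constant map with value $Z$. By simplicial
approximation, every map from a sphere to $|\mathcal F|$ is homotopic to some $|\Phi|$,
with $T$ the face poset of a triangulation. Thus $|\mathcal F|$ is weakly contractible.
\end{proof}

Theorem 1 follows from Theorems \ref{criterion} and \ref{main}(1). It also holds for the
ordinary localization, since algebraic spaces form an ordinary category. Theorem 2 follows
from Theorems \ref{qc}, \ref{main-existence} and \ref{main}(2). By Example
\ref{schematic}, both extend the equivalence of \cite{Sa}.

\begin{cor}
Let $k$ be a field, and take finite spaces and stacks over $k$.
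\begin{enumerate}
\item If $k$ has positive characteristic, $\C_{Alg}[\W^{-1}]$ is equivalent to the
$2$-category of algebraic stacks of finite cohomological dimension.
\item If $k$ has characteristic zero, the localization of the category of algebraic finite
spaces $X$ such that $\Spec X$ has affine stabilizers is equivalent to the $2$-category of
all algebraic stacks with affine stabilizers.
\end{enumerate}
\end{cor}

\begin{proof}
A finite model of a stack over $k$ is a ringed finite space over $k$. Combine Theorems
\ref{qc}, \ref{main-existence} and \ref{main}(2). In (1) the stabilizers are nice, hence
affine, by Theorem \ref{HR}(1).
\end{proof}

\begin{rem}\label{open}
Finite cohomological dimension is always necessary for the existence of a finite model. We
have not proved that it is always sufficient. Two cases remain. The first is that of
non-affine stabilizers in characteristic zero, which can occur by \cite[Theorem B]{HR1}.
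The second is that of stacks with infinitely many residue characteristics, inertia that is
not finitely presented, and some stabilizer that is not nice. Both also lie outside the
characterization of finite cohomological dimension in \cite[Theorem C]{HR1}.
\end{rem}

\end{document}
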